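\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\fra}{Fra\"\i ss\'e}
\newcommand{\G}{\mathbb G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bK}{\mathbf K}
\newcommand{\bC}{\mathbf C}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}

\begin{document}

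\title[A characterization of the confluent Fra\"\i ss\'e continuum]{A topological characterization of the projective Fra\"\i ss\'e limit of graphs with confluent epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Charatonik, Kwiatkowska and Roe obtained a new continuum $|\G|$ from the projective \fra\ limit of finite connected graphs with confluent epimorphisms, and asked for its topological characterization. We prove that a continuum is homeomorphic to $|\G|$ if and only if it is confluently graph-like, its maps into graphs lift approximately through open maps of graphs, and each of its points lies in arbitrarily small subcontinua that are not tree-like. It follows that $|\G|$ is the generic inverse limit of graphs with open bonding maps. We also prove an unknotting theorem for subcontinua of $|\G|$. Its homeomorphism group has continuum many orbits, all dense and one comeager. Every point lies in a pseudo-arc and in at most one solenoid.
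\end{abstract}

\maketitle

\section{Introduction}

The projective \fra\ theory of Irwin and Solecki \cite{IS} builds continua from families of finite graphs. Finite arcs with all epimorphisms give the pseudo-arc \cite{IS}. Finite connected graphs with monotone epimorphisms give the Menger curve, as was shown by Panagiotopoulos and Solecki \cite{PS}. Both limits could be recognized because a topological characterization was at hand. By Bing's theorem \cite{Bing}, the pseudo-arc is the only nondegenerate chainable hereditarily indecomposable continuum. By Anderson's theorem \cite{And}, the Menger curve is the only locally connected curve with no local cut points and no nonempty planar open subsets.

Charatonik, Kwiatkowska and Roe \cite{CKR} replaced monotone epimorphisms by confluent ones. The topological realization $|\G|$ of the resulting limit $\G$ matched no known continuum. They proved that it is a one-dimensional, indecomposable, hereditarily unicoherent Kelley continuum, that each point lies in arbitrarily small copies of it, and that it is not homogeneous, because some points lie in solenoids and others do not. They posed the problem of characterizing $|\G|$ topologically \cite[Problem 10.7]{CKR}, together with several questions about its points. In this article we solve that problem and answer those questions.

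A \emph{polyhedral graph} is a compact connected one-dimensional polyhedron. A surjection between continua is \emph{confluent} \cite{JJC} if each component of the preimage of a subcontinuum is mapped onto that subcontinuum. Following Oversteegen and Prajs \cite{OP}, a continuum is \emph{confluently graph-like} if for every $\eps>0$ it has a confluent $\eps$-map onto a polyhedral graph. For curves this is a weakening of local connectedness, see Theorem~\ref{OP}.

\begin{definition}\label{free}
A closed subset $K$ of a continuum $X$ is \emph{free} in $X$ if the following holds. For every open surjection $p\colon\Delta\to\Gamma$ between polyhedral graphs, all maps $f\colon X\to\Gamma$ and $w\colon K\to\Delta$ with $pw=f|_K$, and every $\eps>0$, there is a map $h\colon X\to\Delta$ such that
$$d(ph,f)<\eps\quad\text{and}\quad d(h|_K,w)<\eps .$$
The continuum $X$ is \emph{liftable} if $\dim X\le1$ and the empty set is free in $X$.
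\end{definition}

\begin{theorem}\label{main}
A continuum $X$ is homeomorphic to $|\G|$ if and only if
\begin{enumerate}
\item $X$ is confluently graph-like;
\item $X$ is liftable;
\item every point of $X$ lies in arbitrarily small subcontinua that are not tree-like.
\end{enumerate}
\end{theorem}

None of the three conditions can be omitted (Remark~\ref{independent}). Condition (2) is much weaker than the extension property that defines $\G$. It concerns only open maps, the lift $h$ need not be confluent or even onto, and every tree-like continuum satisfies it. The main point of the proof is that, in the presence of (1) and (3), one can construct open maps all of whose lifts are forced to yield confluent maps.

The characterization identifies $|\G|$ in a setting with no monotone bonding maps. Consider the game in which two players alternately extend an inverse sequence of polyhedral graphs and open surjections. Barto\v s and Kubi\'s \cite{BK} studied the corresponding game for arbitrary surjections, where the generic outcome is the pseudo-arc.

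\begin{corollary}\label{game}
In the game with open surjections, the second player has a strategy that makes the inverse limit homeomorphic to $|\G|$.
\end{corollary}

Anderson's theorem has a companion: homeomorphisms between closed, locally non-separating subsets of the Menger curve extend to the whole curve, see \cite{MOT}. We prove a counterpart for $|\G|$. Call a subcontinuum $K$ of $X$ \emph{tame} if it is free and each point of $K$ lies in arbitrarily small subcontinua of $X$ that are not contained in $K$.

\begin{theorem}\label{unknot}
The following hold.
\begin{enumerate}
\item Every homeomorphism between two tame subcontinua of $|\G|$ extends to a homeomorphism of $|\G|$.
\item Every liftable continuum is homeomorphic to a tame subcontinuum of $|\G|$.
\end{enumerate}
\end{theorem}

Finally, we measure the failure of homogeneity. The next theorem answers Questions 10.1--10.5 of \cite{CKR}. Orbits are those of the homeomorphism group of $|\G|$.

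\begin{theorem}\label{points}
The continuum $|\G|$ has the following properties:
\begin{enumerate}
\item every proper closed subset can be moved into every nonempty open set by a homeomorphism, so all orbits are dense;
\item the free points form a single orbit, which is comeager;
\item there are continuum many orbits;
\item distinct solenoids in $|\G|$ are disjoint;
\item for every $x\in|\G|$, every tree-like continuum $Z$ and every $z\in Z$, some embedding of $Z$ into $|\G|$ takes $z$ to $x$. In particular, every point lies in a pseudo-arc.
\end{enumerate}
\end{theorem}

Sections~\ref{sec-pres} and~\ref{sec-lift} translate conditions (1) and (2) of Theorem~\ref{main} into statements about finite graphs. Section~\ref{sec-char} contains the central result, Theorem~\ref{extension}, and the proof of the characterization. Theorems~\ref{unknot} and~\ref{points} are proved in Sections~\ref{sec-unknot} and~\ref{sec-points}.

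\section{Definitions and background results}

All spaces are metrizable and all maps are continuous. Monotone surjections and open surjections between continua are confluent. Confluence is preserved by composition and by restriction to a component of the preimage of a subcontinuum \cite{JJC}. The projections of an inverse limit with confluent bonding maps are confluent. A continuum is \emph{tree-like} if for every $\eps>0$ it has an $\eps$-map into a tree. This property passes to subcontinua and, by McLean's theorem \cite{McL}, to confluent images.

\begin{theorem}[Oversteegen and Prajs \cite{OP}]\label{OP}
For a continuum $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is confluently graph-like;
\item $X$ is an inverse limit of polyhedral graphs with confluent bonding maps;
\item $X$ is one-dimensional and for every $\eps>0$ has a confluent $\eps$-map onto a locally connected continuum.
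\end{enumerate}
\end{theorem}

We use three classical facts, see \cite{Eng,Kur}. A finite family of closed subsets of a compactum has a \emph{swelling}, that is, a family of open neighborhoods in which exactly the same subfamilies have nonempty intersection. A compactum of dimension at most one is the image of a zero-dimensional compactum under a map whose fibers have at most two points. Every map from a closed subset of such a compactum into a polyhedral graph extends to the whole compactum.

As in \cite{CKR}, a \emph{graph} is a set with a reflexive and symmetric edge relation, which we denote by $\sim$. Distinct related vertices are \emph{neighbors}. A \emph{walk} is a sequence of vertices in which consecutive terms are related, and $\dist$ denotes the least number of steps in a walk between two vertices. Sets of vertices carry the induced relation. Cycles and spanning trees, however, need not be induced, and a cycle has at least three vertices. In a product $A\times B$ the relation is defined coordinatewise. A \emph{homomorphism} is a map preserving $\sim$.

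For a finite graph $A$, let $[A]$ be the associated polyhedron of dimension at most one, with edges of length one. A homomorphism $g$ induces a simplicial map $[g]$. The \emph{open star} of a vertex is the open ball of radius one around it in $[A]$. The open stars of $a$ and $a'$ meet if and only if $a\sim a'$.

\begin{definition}
Let $g\colon B\to A$ be a homomorphism of nonempty finite graphs. A \emph{block} of $g$ over $a$ is a component of $g^{-1}(a)$. We say that $g$ is
\begin{enumerate}
\item \emph{confluent} if, for all neighbors $a,a'$ in $A$, each block over $a$ contains a vertex that has a neighbor over $a'$;
\item \emph{strongly confluent} if, for all neighbors $a,a'$ in $A$, each vertex over $a$ has a neighbor over $a'$;
\item \emph{open} if it is strongly confluent and no two neighbors have the same image.
\end{enumerate}
\end{definition}

If $A$ is connected, a confluent homomorphism is onto both vertices and edges, and it is the same thing as a confluent epimorphism in the sense of \cite[Theorem 3.3]{CKR}. If $g$ is open, then $[g]$ is an open map.

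\begin{observation}\label{basic}
Let $g\colon B\to A$ be confluent.
\begin{enumerate}
\item A walk starting at $g(b)$ is, up to repetition of vertices, the image of a walk starting at $b$. Hence compositions of confluent homomorphisms are confluent.
\item If $C\subseteq A$ is connected, then each component of $g^{-1}(C)$ is mapped confluently onto $C$.
\item If $A$ is connected and contains a cycle, then $B$ contains a cycle.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (1) and (2) follow directly from the definition. For (3), lift the walk that runs around the cycle forever, crossing each block along a path without repetitions. This gives an infinite walk in $B$ that never pauses or backtracks, which is impossible in a finite forest.
\end{proof}

Let $\mathcal G$ be the family of nonempty finite connected graphs with confluent homomorphisms. If $g\colon B\to A$ and $g'\colon B'\to A$ are in $\mathcal G$, then every component of the \emph{fiber product} $\{(b,b')\in B\times B'\colon g(b)=g'(b')\}$ projects confluently onto $B$ and onto $B'$, see the proof of \cite[Theorem 3.10]{CKR}.

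A \emph{prespace} $\bX$ is a zero-dimensional compactum with a closed equivalence relation $\sim$, regarded as an edge relation. Its \emph{realization} is the quotient $|\bX|$, and $\pi$ always denotes the quotient map. We call $\bX$ \emph{thin} if each class has at most two elements. Thus every compactum of dimension at most one is the realization of a thin prespace. If $H\subseteq|\bX|$ is a continuum, then every homomorphism into a finite graph maps $\pi^{-1}(H)$ onto a connected set. Zero-dimensionality gives the following.

\begin{observation}\label{cover}
Let $\bX$ be a prespace, $A$ a finite graph, and $(O_a)_{a\in A}$ an open cover of $|\bX|$ such that $O_a\cap O_{a'}\neq\emptyset$ implies $a\sim a'$. Then there is a homomorphism $t\colon\bX\to A$ with $\pi(\bx)\in O_{t(\bx)}$ for all $\bx$. In particular, for every map $\kappa\colon|\bX|\to[A]$ there is a homomorphism $t$ such that $\kappa\pi(\bx)$ lies in the open star of $t(\bx)$.
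\end{observation}

Let $I$ be the graph with vertices $0,1,2$, where $0\sim1\sim2$ and $0\not\sim2$. Applying Observation~\ref{cover} to Urysohn functions, we see that any two unrelated vertices of a prespace are sent to $0$ and $2$ by some homomorphism into $I$.

Let $\{F_n,\alpha_n\}$ be an inverse sequence in $\mathcal G$ with limit $\bX$. We write $\alpha^m_n\colon F_m\to F_n$ for the composed bonding maps and $\alpha^\infty_n(\bx)=x_n$ for the projections. We put $\bx\sim\by$ if $x_n\sim y_n$ for all $n$. The projections are onto vertices and edges. Therefore a homomorphism $f$ from $\bX$ to a finite graph can be written, for all large $m$, as $f=f_m\alpha^\infty_m$ with $f_m$ a homomorphism. We call $f$ \emph{confluent} if $f_m$ is confluent for some $m$, and hence for all larger $m$.

The sequence is a \emph{\fra\ sequence} if for every $n$ and every $g\colon B\to F_n$ in $\mathcal G$ there is a confluent $h\colon\bX\to B$ with $gh=\alpha^\infty_n$. \fra\ sequences exist, and their limits are all isomorphic to one topological graph $\G$. For any two confluent homomorphisms $f,f'\colon\G\to A$, where $A\in\mathcal G$, there is an automorphism $\tau$ of $\G$ with $f=f'\tau$. These facts belong to the general theory, see \cite{IS,PS} and \cite[Section 2]{CKR}. We also need the following results.

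\begin{theorem}[{\cite[Theorem 1.1 and Section 9.4]{CKR}}]\label{known}
The limit $\G$ is a prespace, and its vertices without neighbors form a dense $G_\delta$ set. The continuum $|\G|$ is one-dimensional and hereditarily unicoherent, and it contains a solenoid. Each of its points lies in arbitrarily small copies of $|\G|$.
\end{theorem}

\begin{lemma}\label{small}
Suppose that the limit $\bX$ of a sequence $\{F_n,\alpha_n\}$ in $\mathcal G$ is a prespace. Let $f$ be a homomorphism from $\bX$ to a finite graph, $r\in\mathbb N$, and $\eps>0$. For all large $m$, if $\dist(x_m,y_m)\le r$, then $f(\bx)\sim f(\by)$ and $d(\pi(\bx),\pi(\by))<\eps$.
\end{lemma}

\begin{proof}
The closed sets $\{(\bx,\by)\colon\dist(x_m,y_m)\le r\}$ decrease with $m$. By K\"onig's lemma, a pair in their intersection is joined by a walk in $\bX$, so it is an edge. The conclusion defines an open set containing all edges, and compactness finishes the proof.
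\end{proof}

\section{Confluently graph-like continua}\label{sec-pres}

For odd $k$, let $A^{(k)}$ be obtained from a finite graph $A$ by replacing each nondegenerate edge with a path of $k$ edges. The map $\nu\colon A^{(k)}\to A$ that takes a vertex to the nearest vertex of $A$ is confluent.

\begin{definition}
A \emph{presentation} of a continuum $X$ is a sequence $\{F_n,\alpha_n\}$ in $\mathcal G$ such that
\begin{enumerate}
\item its limit $\bX$ is a thin prespace with $|\bX|=X$;
\item for every $n$ and every odd $k$ there is a confluent $f\colon\bX\to F_n^{(k)}$ with $\nu f=\alpha^\infty_n$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{presentation}
Every confluently graph-like continuum has a presentation.
\end{proposition}

\begin{proof}
Write $X=\varprojlim\{\Gamma_n,p_n\}$ as in Theorem~\ref{OP}(2), and triangulate each $\Gamma_n$. Call $c\in\Gamma_n$ \emph{regular} if, for every $m\ge n$, the set $(p^m_n)^{-1}(c)$ has empty interior and contains no vertex. Only countably many points fail to be regular, and preimages of regular points are regular.

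Let $c$ be regular, put $p=p^m_n$, and let $J_1,J_2$ be short arcs on the two sides of $c$ that meet only in $c$. The components of $p^{-1}(J_i)$ are mapped onto $J_i$, so their diameters are bounded below by a positive number. As they are disjoint subcontinua of a polyhedral graph, there are finitely many of them, and $p^{-1}(J_i)$ is a finite union of nondegenerate arcs. Hence $p^{-1}(c)=p^{-1}(J_1)\cap p^{-1}(J_2)$, having empty interior, is finite. None of its points is isolated in $p^{-1}(J_1)$ or in $p^{-1}(J_2)$. Therefore
\begin{equation}\tag{$*$}
\text{the two sides of each $z\in p^{-1}(c)$ go to opposite sides of $c$.}
\end{equation}

Call $Q\subseteq\Gamma_n$ \emph{admissible} if it is a finite set of regular points with at least two points on each edge. Its \emph{cells} are the closures of the components of $\Gamma_n\setminus Q$. Each point of $Q$ lies in exactly two cells, and two cells have at most one common point. Let $N(Q)$ be the connected graph of cells, where two cells are related if they meet.

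If $Q'\subseteq\Gamma_m$ is admissible and contains $p^{-1}(Q)$, then $p$ maps each component of $\Gamma_m\setminus Q'$ into a component of $\Gamma_n\setminus Q$. This defines a homomorphism $N(Q')\to N(Q)$, and we check that it is confluent. By $(*)$, the preimage of a cell $a$ is the union of the cells over $a$. So the cells in a block over $a$ form a component of $p^{-1}(a)$, which is mapped onto $a$. If a neighbor $a'$ meets $a$ in $c$, this component contains a point $z$ over $c$. By $(*)$, one cell at $z$ belongs to the block and the other lies over $a'$.

If $Q$ is admissible and $k$ is odd, add $(k-1)/2$ regular points on each side of, and close to, each point of $Q$. The resulting set $Q^k$ satisfies $N(Q^k)=N(Q)^{(k)}$, and the induced map onto $N(Q)$ is $\nu$. Choose admissible sets $Q_m\subseteq\Gamma_m$, together with sets $Q_m^k$, recursively. Require that $Q_m$ contain $(p^m_n)^{-1}(Q_n^k)$ for all $n<m$ and all odd $k\le m$. Take $Q_m$ so dense that the largest diameter of the sets $(p^\infty_m)^{-1}(a)$, $a\in N(Q_m)$, tends to zero. Put $F_n=N(Q_n)$, with the induced bonding maps. Then condition (2) holds.

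For $\bx$ in the limit, let $\pi(\bx)$ be the only point of $\bigcap_n(p^\infty_n)^{-1}(x_n)$. The map $\pi$ is continuous, it is onto by K\"onig's lemma, and $\pi(\bx)=\pi(\by)$ if and only if $x_n$ meets $y_n$ for every $n$. Since no point lies in three cells, the fibers of $\pi$ have at most two elements. This gives (1).
\end{proof}

\begin{proposition}\label{Gconfluent}
The continuum $|\G|$ is confluently graph-like.
\end{proposition}

\begin{proof}
Take a \fra\ sequence $\{F_n,\alpha_n\}$. After passing to a subsequence, each $F_n$ has at least two vertices and $\alpha_n=\nu\beta_n$ for a confluent $\beta_n\colon F_{n+1}\to F_n^{(3)}$. Identify $[F_n^{(3)}]$ with $[F_n]$ and put $p_n=[\beta_n]\colon[F_{n+1}]\to[F_n]$. This map is the composition of the monotone map that collapses the blocks of $\beta_n$ and an open map. So it is confluent, and $Y=\varprojlim\{[F_n],p_n\}$ is confluently graph-like.

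Let $S(a)$ be the closed ball of radius $1/2$ around $a\in F_n$. Then $S(a)$ meets $S(a')$ if and only if $a\sim a'$. The map $p_n$ is $1/3$-Lipschitz and takes $S(b)$ into $S(\alpha_n(b))$. As in the previous proof, sending $\bx$ to the only point of $\bigcap_n(p_n^\infty)^{-1}(S(x_n))$ induces a homeomorphism from $|\G|$ onto $Y$.
\end{proof}

\section{Lifting homomorphisms}\label{sec-lift}

We first show that approximate lifts of maps give exact lifts of homomorphisms.

\begin{lemma}\label{transfer}
Let $\bX$ be a thin prespace whose realization $X$ is a continuum. Let $K$ be a free subset of $X$ that is either empty or a continuum, and put $\bK=\pi^{-1}(K)$. Let $f\colon\bX\to F$ be a homomorphism with $F\in\mathcal G$, and put $L=f(\bK)$. Suppose that $q\colon P\to F$ is open and that $\sigma\colon L\to P$ is a homomorphism with $q\sigma=\id$. Then there is a homomorphism $h\colon\bX\to P$ with $qh=f$ and $h|_{\bK}=\sigma f|_{\bK}$.
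\end{lemma}

\begin{proof}
We may assume that $F$ has at least two vertices. Since $L$ is connected or empty, we may replace $P$ by a component containing $\sigma(L)$.

The closed sets $X_v=\pi(f^{-1}(v))$ cover $X$. No point lies in three of them, and $X_v$ meets $X_{v'}$ only if $v\sim v'$. Also, $X_v$ meets $K$ only if $v\in L$. Choose open sets $U_v\supseteq X_v$ with the same three properties, and maps $\theta_v\colon X\to[0,1]$ equal to $1$ on $X_v$ and to $0$ outside $U_v$. The numbers $\theta_v(x)/\sum_{v'}\theta_{v'}(x)$ are the barycentric coordinates of a point $\kappa(x)\in[F]$. We have $\kappa(K)\subseteq[L]$, and $d(\kappa(x),v)\le1/2$ for $x\in X_v$.

Since $K$ is free, there is $h'\colon X\to[P]$ with
$$d([q]h',\kappa)<1/4\quad\text{and}\quad d(h'|_K,[\sigma]\kappa|_K)<1/4.$$
If $f(\bx)=v$, then $[q]h'\pi(\bx)$ lies in the open star of $v$. As $q$ collapses no edge, the preimage of this star is the disjoint union of the open stars of the vertices over $v$. Let $h(\bx)$ be the vertex over $v$ whose open star contains $h'\pi(\bx)$. Then $h$ is continuous. If $\bx\sim\by$, the open stars of $h(\bx)$ and $h(\by)$ meet, so $h$ is a homomorphism. If $\bx\in\bK$, then $d(h'\pi(\bx),\sigma(v))<3/4$, so $h(\bx)=\sigma(v)$.
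\end{proof}

\begin{lemma}\label{treelike}
Every point of a tree-like continuum $Z$ is free in $Z$. In particular, $Z$ is liftable.
\end{lemma}

\begin{proof}
Let $p,f,w$ be as in Definition~\ref{free}, with $K=\{z\}$. Since $Z$ is tree-like and $\Gamma$ is a polyhedron, $f$ can be approximated by compositions $f_1f_2$, where $f_2$ maps $Z$ into a tree $T$ and $f_1\colon T\to\Gamma$. After a small change of $f_1$ we have $f_1f_2(z)=f(z)$. The open map $p$ has fibers with empty interior, so it is light. Light open maps of compacta lift paths with any prescribed initial point \cite{Floyd}. Lifting $f_1$ one edge at a time, starting with the value $w(z)$ at $f_2(z)$, and composing with $f_2$, we obtain $h$.
\end{proof}

\begin{lemma}\label{general}
Let $\bK$ be a thin prespace whose realization $K$ is a liftable continuum. For every $g\colon B\to A$ in $\mathcal G$ and every homomorphism $f\colon\bK\to A$ there is a homomorphism $h\colon\bK\to B$ with $gh=f$. If $K$ is tree-like and $\bz\in\bK$ has no neighbors, then $h(\bz)$ can be any prescribed vertex $b$ over $f(\bz)$.
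\end{lemma}

\begin{proof}
Let $\bar B$ be the graph of blocks of $g$, where distinct blocks are neighbors if an edge joins them. The induced map $\bar B\to A$ is open. By Lemma~\ref{transfer}, $f$ lifts to $\bar f\colon\bK\to\bar B$. In the tree-like case Lemma~\ref{treelike} allows us to require $b\in\bar f(\bz)$.

For each pair of neighboring blocks $D,D'$ choose related vertices $b_{DD'}\in D$ and $b_{D'D}\in D'$. Put $K_D=\pi(\bar f^{-1}(D))$. For fixed $D$, the closed sets $K_D\cap K_{D'}$, $D'\ne D$, are pairwise disjoint because $\bK$ is thin. They are empty unless $D'$ is a neighbor of $D$, and none contains $\pi(\bz)$. A spanning tree of $[D]$ is an absolute retract. So there is a map $\kappa_D\colon K_D\to[D]$ equal to $b_{DD'}$ on each $K_D\cap K_{D'}$, and equal to $b$ at $\pi(\bz)$ if $D=\bar f(\bz)$. Define $h$ on the clopen set $\bar f^{-1}(D)$ by applying Observation~\ref{cover} to $\kappa_D$. An edge between $\bar f^{-1}(D)$ and $\bar f^{-1}(D')$ is mapped to the edge between $b_{DD'}$ and $b_{D'D}$, so $h$ is as required.
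\end{proof}

The next lemma goes in the opposite direction.

\begin{lemma}\label{converse}
Let $\{F_n,\alpha_n\}$ be a \fra\ sequence. Let $\bK$ be a prespace whose realization is empty or connected, and let $e\colon\bK\to\G$ be a homomorphism. Suppose that for every $n$, every $g\colon B\to F_n$ in $\mathcal G$, and every homomorphism $u\colon\bK\to B$ with $gu=\alpha_n^\infty e$, there is a homomorphism $h\colon\G\to B$ with $gh=\alpha^\infty_n$ and $he=u$. Then $K'=\pi e(\bK)$ is free in $|\G|$. In particular, $|\G|$ is liftable.
\end{lemma}

\begin{proof}
Let $p\colon\Delta\to\Gamma$, $f\colon|\G|\to\Gamma$ and $w\colon K'\to\Delta$ be as in Definition~\ref{free}. Embed $\Delta$ in $\mathbb R^3$, let $r$ be a retraction of a compact neighborhood onto $\Delta$, and fix $\eta>0$. As $p$ is open, the set $\Phi(x)=p^{-1}(f(x))$ depends continuously on $x$ in the Hausdorff metric. For $a\in F_n$ put $X_a=\pi((\alpha_n^\infty)^{-1}(a))$. By Lemma~\ref{small}, we can take $n$ so large that $\Phi$ and $w$ vary by less than $\eta$ on $X_a\cup X_{a'}$ whenever $a\sim a'$.

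Choose $c_a\in X_a$, with $c_a\in K'$ if $X_a$ meets $K'$. Choose a finite $\eta$-dense subset $Z_a$ of $\Phi(c_a)$, containing $w(c_a)$ if $c_a\in K'$. On $B_0=\{(a,z)\colon z\in Z_a\}$ declare $(a,z)\sim(a',z')$ if $a\sim a'$ and $\|z-z'\|<2\eta$. The projection $B_0\to F_n$ is strongly confluent. The formula $u(\bx)=(a,w(c_a))$, where $a=\alpha^\infty_ne(\bx)$, defines a homomorphism from $\bK$ into a component $B$ of $B_0$. Let $h\colon\G\to B$ be given by the hypothesis.

Take a partition of unity $(\psi_b)$ subordinate to a swelling of the sets $\pi(h^{-1}(b))$, and put
$$h_0(x)=\sum_{(a,z)\in B}\psi_{(a,z)}(x)\,z .$$
If $h(\bx)=(a,z)$, then $\|h_0\pi(\bx)-z\|<2\eta$. Hence $h_0(x)$ is within $3\eta$ of $\Phi(x)$ for all $x$, and within $3\eta$ of $w(x)$ for $x\in K'$. For small $\eta$ the map $rh_0$ is the required approximate lift. The last assertion is the case $\bK=\emptyset$, together with Theorem~\ref{known}.
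\end{proof}

\section{The characterization}\label{sec-char}

Our aim is the following extension theorem. Its case $K=\emptyset$ gives the characterization, and the general case gives unknotting.

\begin{theorem}\label{extension}
Let $X$ satisfy conditions (1)--(3) of Theorem~\ref{main}, and let $\{F_n,\alpha_n\}$ be a presentation of $X$ with limit $\bX$. Let $K$ be empty or a tame subcontinuum of $X$, and put $\bK=\pi^{-1}(K)$. Suppose that $g\colon B\to A$ is in $\mathcal G$, that $f\colon\bX\to A$ is confluent, and that $u\colon\bK\to B$ is a homomorphism with $gu=f|_{\bK}$. Then there is a confluent $h\colon\bX\to B$ with $gh=f$ and $h|_{\bK}=u$.
\end{theorem}

We begin with the only consequence of condition (3) that we need. In the setting of the theorem, write $L_m=\alpha^\infty_m(\bK)$.

\begin{lemma}\label{cycles}
For every $n$ and all large $m$, each block of $\alpha^m_n$ contains two disjoint cycles, one of which is disjoint from $L_m$.
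\end{lemma}

\begin{proof}
Call a block of $\alpha^m_n$ \emph{bad} if it is a tree or is contained in $L_m$. We first show that there are no bad blocks when $m$ is large. By Observation~\ref{basic}, each block of $\alpha^{m+1}_n$ is mapped confluently onto a block of $\alpha^m_n$, and each of the two kinds of badness passes to the image. If our assertion fails, K\"onig's lemma gives $a\in F_n$ and blocks $C_m$ of $\alpha^m_n$ over $a$, with $\alpha_m(C_{m+1})=C_m$, such that either all $C_m$ are trees or $C_m\subseteq L_m$ for all $m$.

Put $\bC=\varprojlim C_m$ and $C=\pi(\bC)$. In the first case the sets $\pi(\{\bx\in\bC\colon x_m=v\})$, $v\in C_m$, form closed covers of $C$ with mesh tending to zero and nerve contained in a tree. So the continuum $C$ is tree-like. In the second case $\bC\subseteq\bK$, so $C\subseteq K$.

Take a confluent $t\colon\bX\to F_n^{(3)}$ with $\nu t=\alpha^\infty_n$. By Observation~\ref{basic}(2), $t$ maps $\bC$ onto $\nu^{-1}(a)$. Choose $\bx\in\bC$ with $t(\bx)=a$. All neighbors of $a$ in $F_n^{(3)}$ lie in $\nu^{-1}(a)$. Hence the class of $\bx$ is contained in the clopen set $(\alpha^\infty_n)^{-1}(a)$. The same is then true of $\pi^{-1}(H)$ for every sufficiently small continuum $H$ containing $\pi(\bx)$. The image of $\pi^{-1}(H)$ in $F_m$ is connected, lies over $a$, and meets $C_m$, so it is contained in $C_m$. Thus all sufficiently small continua containing $\pi(\bx)$ lie in $C$. This contradicts condition (3) in the first case and tameness in the second.

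Now choose $l$ such that $\alpha^l_n$ has no bad blocks, and let $m$ be so large that $\alpha^m_l$ has none. A block $D$ of $\alpha^m_n$ is mapped onto a block of $\alpha^l_n$, which contains distinct vertices $v,v'$ with $v\notin L_l$. So $D$ contains blocks of $\alpha^m_l$ over $v$ and over $v'$. Each contains a cycle, and the first is disjoint from $L_m$.
\end{proof}

The following finite construction is the main step. The vertices of $P$ record a label together with the labels to be found nearby, much as in a higher block presentation in symbolic dynamics. The cyclic cover used at the start is of the kind used in \cite[Section 9.2]{CKR}.

\begin{lemma}\label{forcing}
Let $f\colon F\to A$ be in $\mathcal G$ and let $g\colon B\to A$ be strongly confluent. Let $L\subseteq F$, and let $u\colon L\to B$ be a homomorphism with $gu=f|_L$. Suppose that for each block $C$ of $f$
\begin{enumerate}
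\item[(a)] $C$ contains two disjoint cycles, one of which is disjoint from $L$;
\item[(b)] $u$ is constant on $C\cap L$.
\end{enumerate}
Then there are an open homomorphism $q\colon P\to F$ and homomorphisms $\lambda\colon P\to B$ and $\sigma\colon L\to P$ such that
\begin{enumerate}
\item $g\lambda=fq$, $q\sigma=\id$, and $\lambda\sigma=u$;
\item if $h$ is a homomorphism from a finite graph into $P$ and $qh$ is confluent, then $\lambda h$ is confluent.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=|B|+|L|^2+1$, where $|\cdot|$ denotes here the number of vertices.

\smallskip
\noindent\underline{Step 1: a cover of $F$.}
In each block $C$ choose an oriented edge $e_C$ on the cycle that is disjoint from $L$. Let $\tilde F$ have the vertices $(v,i)$, where $v\in F$ and $i\in\mathbb Z_N$. If $e_C$ goes from $v$ to $v'$, join $(v,i)$ to $(v',i+1)$. For every other edge between vertices $v$ and $v'$, join $(v,i)$ to $(v',i)$. The projection $\rho\colon\tilde F\to F$ maps the neighbors of each vertex $y$ bijectively onto the neighbors of $\rho(y)$. The vertices $(v,0)$, $v\in L$, form a copy of $L$.

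Choose a spanning tree of $C$ that avoids $e_C$. Its $N$ copies, together with $N-1$ of the edges over $e_C$, form a spanning tree $T_C$ of $\rho^{-1}(C)$. A \emph{port} of $C$ is an ordered pair $(y,z)$ of neighbors in $\tilde F$ such that $\rho(y)\in C$ and the edge between $y$ and $z$ is not in $T_C$. Its \emph{type} is $f\rho(z)$. The reversed pair $(z,y)$ is a port of the block containing $\rho(z)$.

If $C$ lies over $a$, then it has at least $N$ ports of each type $a'\sim a$. For $a'\ne a$ this follows from the confluence of $f$. For $a'=a$ it holds because the spanning tree of $C$ omits an edge of the second cycle.

\smallskip
\noindent\underline{Step 2: states.}
Let $C$ be a block over $a$. A \emph{state} $s$ of $C$ consists of a \emph{label} $\lambda(s)\in g^{-1}(a)$ and a value $s(y,z)\in B$ for each port of $C$, such that
\begin{enumerate}
\item[(i)] $s(y,z)\sim\lambda(s)$, and $s(y,z)$ lies over the type of $(y,z)$;
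\item[(ii)] every neighbor of $\lambda(s)$ is the value of some port.
\end{enumerate}
Any label, together with values satisfying (i) at no more than $N-|B|$ ports, extends to a state. Indeed, at least $|B|$ ports of each type remain, which is enough to secure (ii). The other ports can be given values because $g$ is strongly confluent.

\smallskip
\noindent\underline{Step 3: the graph $P$.}
The vertices of $P$ are the pairs $(y,s)$, where $y\in\tilde F$ and $s$ is a state of the block containing $\rho(y)$. Two vertices $(y,s)$ and $(z,s')$ are neighbors exactly in the following cases:
\begin{itemize}
\item $y$ and $z$ are neighbors in some tree $T_C$, and $s=s'$;
\item $(y,z)$ is a port, $s(y,z)=\lambda(s')$, and $s'(z,y)=\lambda(s)$.
\end{itemize}
Put $q(y,s)=\rho(y)$ and $\lambda(y,s)=\lambda(s)$. Both maps are homomorphisms, $g\lambda=fq$, and $q$ does not identify neighbors. Given $(y,s)$ and a port $(y,z)$, Step 2 provides a state $s'$ with $\lambda(s')=s(y,z)$ and $s'(z,y)=\lambda(s)$. It follows that $q$ is open.

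For each block $C$ meeting $L$, choose a state $s_C$ whose label is the value of $u$ on $C\cap L$, and whose value at each port of the form $((v,0),(v',0))$ with $v,v'\in L$ is $u(v')$. This is possible by (b) and Step 2. Put $\sigma(v)=((v,0),s_C)$ for $v\in C\cap L$. Then $\sigma$ is a homomorphism and (1) holds.

\smallskip
\noindent\underline{Step 4: proof of (2).}
Let $c$ be a vertex of the domain of $h$, let $h(c)=(y,s)$ with $s$ a state of $C$, and let $b$ be a neighbor of $\lambda(s)$. By (ii), some port $(y',z)$ of $C$ has value $b$. Consider the path in $T_C$ from $y$ to $y'$, followed by the step to $z$. Project it to $F$. Since $qh$ is confluent, the projected walk lifts, up to repetitions, to a walk $W$ starting at $c$. We end $W$ as soon as the last step has been lifted.

When $qh$ does not change along a step of $W$, neither does $h$, because $q$ does not identify neighbors. Since $\rho$ is bijective on neighbors, the first coordinate of $h$ therefore follows the chosen walk from $y$ to $z$. The state remains $s$ while this coordinate moves in $T_C$. At the last step it becomes a state with label $s(y',z)=b$. So $\lambda h$ is constant on $W$ except at the last vertex, where it equals $b$. Thus $\lambda h$ is confluent.
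\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
We first use a subdivision to replace $g$ with a strongly confluent homomorphism. Choose $n$ so large that $f=f_n\alpha^\infty_n$ with $f_n$ confluent, that $u=\bar u\alpha^\infty_n|_{\bK}$ for a homomorphism $\bar u\colon L_n\to B$, and that
\begin{equation}\tag{$\dagger$}
\text{if $v\in L_n$ and $v'\sim v$, then some $b\sim\bar u(v)$ lies over $f_n(v')$.}
\end{equation}
This is possible by compactness. If $\bar u$ failed to be a homomorphism for arbitrarily large $n$, we would obtain an edge of $\bK$ not preserved by $u$. If $(\dagger)$ failed for arbitrarily large $n$, we would obtain $\bx\in\bK$ and $\by\sim\bx$ such that no $b\sim u(\bx)$ lies over $f(\by)$. But $\by\in\bK$, and $u(\by)$ is such a vertex.

Let $j$ be the number of vertices of $B$ and put $A'=F_n^{(2j+1)}$. Let $B'\subseteq B\times A'$ consist of the pairs $(b,y)$ with $g(b)=f_n\nu(y)$ that satisfy the following restriction. Suppose that $y$ is the $i$th vertex after $v$ on the subdivided edge from $v$ to $v'$, where $1\le i\le j$ and $f_n(v)\ne f_n(v')$. Then we require a walk of at most $j-i$ steps, inside $g^{-1}(g(b))$, from $b$ to a vertex having a neighbor over $f_n(v')$. For $i=1$ such a walk always exists, as $g$ is confluent. Let $g'\colon B'\to A'$ and $r\colon B'\to B$ be the projections.

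The map $g'$ is strongly confluent. When $y$ moves from position $i$ to position $i+1$ on such an edge, with $1\le i<j$, advance $b$ by one step along its walk, or keep it if the walk is trivial. When $y$ crosses the middle of such an edge, $b$ has a neighbor $b'$ over $f_n(v')$. This vertex is allowed on the other side, because it has the neighbor $b$ over $f_n(v)$. For every other move of $y$ we can keep $b$.

The map $r$ is confluent. Let $(b,y)\in B'$ and let $b'$ be a neighbor of $b$. Keeping $b$ fixed, move $y$ to $v=\nu(y)$. If $g(b')=g(b)$, then $(b',v)$ is a neighbor of $(b,v)$. Otherwise, the confluence of $f_n$ gives a walk from $v$, inside $f_n^{-1}(g(b))$, to a vertex $v_1$ having a neighbor $v_2$ over $g(b')$. Follow this walk in $A'$ and continue from $v_1$ to the middle of the edge towards $v_2$. We can keep $b$ all the way, since it has the neighbor $b'$ over $f_n(v_2)$. On crossing the middle we change $b$ to $b'$.

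By the definition of a presentation, there are $l>n$ and a confluent $f'_l\colon F_l\to A'$ with $\nu f'_l=\alpha^l_n$. Choose $m>l$ such that Lemma~\ref{cycles} applies to $\alpha^m_l$, and put $f'=f'_l\alpha^m_l$. Each block of $f'$ contains a block of $\alpha^m_l$. Define
$$u'(v)=(\bar u\nu f'(v),f'(v)),\qquad v\in L_m .$$
By $(\dagger)$, this is a homomorphism into $B'$, and it is constant on the fibers of $f'$. Hence Lemma~\ref{forcing} applies to $f'$, $g'$, $L_m$ and $u'$. It gives $q\colon P\to F_m$, $\lambda\colon P\to B'$ and $\sigma\colon L_m\to P$.

The set $K$ is free, by tameness if it is nonempty and by liftability otherwise. So Lemma~\ref{transfer} gives a homomorphism $h_1\colon\bX\to P$ with $qh_1=\alpha^\infty_m$ and $h_1|_{\bK}=\sigma\alpha^\infty_m|_{\bK}$. Write $h_1=h_2\alpha^\infty_{m'}$ with $m'>m$. Then $qh_2=\alpha^{m'}_m$ is confluent, so $\lambda h_2$ is confluent. Thus $h=r\lambda h_1$ is confluent. Finally,
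$$gh=f_n\nu g'\lambda h_1=f_n\nu f'\alpha^\infty_m=f\quad\text{and}\quad h|_{\bK}=ru'\alpha^\infty_m|_{\bK}=u .$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The continuum $|\G|$ satisfies (1) by Proposition~\ref{Gconfluent} and (2) by Lemma~\ref{converse}. It satisfies (3) by Theorem~\ref{known}, since a continuum containing a solenoid is not tree-like.

Conversely, let $X$ satisfy (1)--(3). By Proposition~\ref{presentation} it has a presentation $\{F_n,\alpha_n\}$. Theorem~\ref{extension}, with $K=\emptyset$ and $f=\alpha_n^\infty$, says that this is a \fra\ sequence. Hence its limit is isomorphic to $\G$, and $X$ is homeomorphic to $|\G|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{game}]
Let $\{\Gamma_n,p_n\}$ denote the sequence being played, and $X$ its limit. Condition (1) of Theorem~\ref{main} holds for every play. The second player devotes infinitely many moves to each of the other two conditions.

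In the proof of sufficiency, liftability was used only in Lemma~\ref{transfer}, for the countably many maps $[q]\colon[P]\to[F]$ with $q$ an open homomorphism of connected graphs. Every map $X\to[F]$ is a uniform limit of maps $fp_n^\infty$, with $f$ taken from a fixed countable dense set of maps $\Gamma_n\to[F]$. So there are countably many tasks $(n,q,f,\eps)$ with $\eps$ rational, and it suffices to complete each in one move. Let $\Gamma_m$, $m\ge n$, be the current graph. Choose a piecewise linear $f'$ within $\eps$ of $fp^m_n$. The polyhedron
$$\{(y,z)\in\Gamma_m\times[P]\colon f'(y)=[q](z)\}$$
has an open finite-to-one projection onto $\Gamma_m$. The second player plays one of its components. The projection to $[P]$ then provides the required lift.

Give each $\Gamma_i$ a metric $d_i\le1$, and give $X$ the metric $\sum_i2^{-i}d_i$. In a move devoted to (3), cover $\Gamma_m$ by finitely many nondegenerate continua $H$ with $\diam p^m_i(H)\le2^{-m}$ for all $i\le m$. Choose pairwise disjoint arcs inside open edges, one in each $H$. Replace each by two arcs with the same endpoints, and play the open map that folds them together. The preimage $H'$ of each $H$ is a continuum containing a circle. Every component of $(p^\infty_{m+1})^{-1}(H')$ has diameter at most $2^{1-m}$ and is mapped confluently onto $H'$, so it is not tree-like. These components cover $X$.
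\end{proof}

\section{Unknotting of tame subcontinua}\label{sec-unknot}

A homeomorphism between subcontinua need not respect a given presentation. We therefore use a back-and-forth argument in which the diagrams commute only up to a bounded error, in the spirit of Mioduszewski \cite{Mio}.

\begin{proof}[Proof of Theorem~\ref{unknot}(1)]
Let $X,X'$ be copies of $|\G|$, with presentations whose limits are $\bX,\bX'$. Let $\varphi\colon K\to K'$ be a homeomorphism between tame subcontinua $K\subseteq X$ and $K'\subseteq X'$, and let $\bK,\bK'$ be their preimages. A \emph{matching} is a pair of confluent homomorphisms $f\colon\bX\to A$ and $f'\colon\bX'\to A$, with $A\in\mathcal G$, such that $f(\bx)\sim f'(\bx')$ whenever $\bx\in\bK$ and $\pi(\bx')=\varphi\pi(\bx)$. For a matching put
$$R(f,f')=\{(\pi(\bx),\pi(\bx'))\colon\dist(f(\bx),f'(\bx'))\le3\}.$$
This closed subset of $X\times X'$ contains the graph of $\varphi$ and projects onto both factors.

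\smallskip
\noindent\textbf{Claim.} For every matching $(f,f')$ and every $\eps>0$ there is a matching $(f_1,f'_1)$ such that $R(f_1,f'_1)\subseteq R(f,f')$, and such that $d(x,y)<\eps$ whenever $(x,x'),(y,x')\in R(f_1,f'_1)$.

\smallskip
By Lemma~\ref{small}, we can choose a projection $f_1=\alpha^\infty_m\colon\bX\to B=F_m$ with the following properties. We have $f=gf_1$ with $g$ confluent. If $\dist(b,b')\le3$, then $g(b)\sim g(b')$. If $\dist(f_1(\bx),f_1(\by))\le7$, then $d(\pi(\bx),\pi(\by))<\eps$.

The closed sets $\varphi(K\cap\pi(f_1^{-1}(b)))$, $b\in B$, cover $K'$, and two of them meet only if their indices are related. Apply Observation~\ref{cover} to a swelling of this cover. We get a homomorphism $u\colon\bK'\to B$ such that $u(\bx')\sim f_1(\bx)$ whenever $\bx\in\bK$ and $\pi(\bx')=\varphi\pi(\bx)$. For such vertices $gu(\bx')\sim f(\bx)\sim f'(\bx')$. So $(u,f')$ is a homomorphism from $\bK'$ into
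$$B^*=\{(b,a)\in B\times A\colon\dist(g(b),a)\le2\}.$$

Starting from $(b,a)\in B^*$ and keeping $b$ fixed, we can walk in $B^*$ to $(b,g(b))$. Keeping $a$ fixed instead, and lifting a shortest walk from $g(b)$ to $a$ through $g$, we can walk in $B^*$ to some $(b_1,a)$ with $g(b_1)=a$. From a vertex of the form $(b,g(b))$ we can move either coordinate to any of its neighbors. It follows that $B^*$ is connected and both its projections are confluent.

By Theorem~\ref{extension}, $(u,f')$ extends to a confluent $\bX'\to B^*$ with second coordinate $f'$. Let $f_1'$ be its first coordinate. Then $(f_1,f'_1)$ is a matching. If $\dist(f_1(\bx),f_1'(\bx'))\le3$, then $f(\bx)\sim gf'_1(\bx')$, and the latter vertex is within distance $2$ of $f'(\bx')$. This proves the inclusion. If $(x,x'),(y,x')\in R(f_1,f'_1)$, then $x$ and $y$ have preimages whose values under $f_1$ are within distance $3+1+3$. This proves the Claim.

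Start with the matching onto the one-vertex graph. Apply the Claim repeatedly, with $\eps$ tending to zero, exchanging the roles of $X$ and $X'$ at each step. The intersection of the resulting relations is closed, projects onto both factors, and is single-valued in both directions. It is the graph of a homeomorphism extending $\varphi$.
\end{proof}

For the existence of tame copies we use \fra\ sequences relative to a fixed prespace. Compare the treatment of locally non-separating subgraphs in \cite{PS}.

\begin{proof}[Proof of Theorem~\ref{unknot}(2)]
Let $K$ be liftable, and write $K=|\bK|$ with $\bK$ thin. Consider pairs $(A,u)$, where $A\in\mathcal G$ and $u\colon\bK\to A$ is a homomorphism, not necessarily onto. A morphism $(B,u')\to(A,u)$ is a confluent $g$ with $gu'=u$. There are countably many pairs up to isomorphism. Two morphisms with a common target are amalgamated by the component of their fiber product that contains the image of $\bK$.

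By meeting countably many requirements in turn, we obtain an inverse sequence of pairs $(F_n,u_n)$ with the following property. For every morphism $g\colon(B,u)\to(F_n,u_n)$ there are $m>n$ and a morphism $h\colon(F_m,u_m)\to(B,u)$ with $gh=\alpha^m_n$. By Lemma~\ref{general}, every $g\colon B\to F_n$ in $\mathcal G$ is a morphism for some choice of $u$. So $\{F_n,\alpha_n\}$ is a \fra\ sequence, and $e=(u_n)$ is a homomorphism from $\bK$ into $\G$. By Lemma~\ref{converse}, the continuum $K'=\pi e(\bK)$ is free.

For a homomorphism $t\colon\bK\to I$, apply the property above to the projection $(F_1\times I,(u_1,t))\to(F_1,u_1)$. It shows that $t$ factors through $e$ by a homomorphism. Hence $e$ takes unrelated vertices to unrelated vertices, and induces a homeomorphism of $K$ onto $K'$.

It remains to find small continua that leave $K'$. Apply the same property to $(F_n\times I,(u_n,0))$. We get a confluent $h\colon\G\to F_n\times I$ with first coordinate $\alpha^\infty_n$, whose second coordinate is $0$ on $e(\bK)$. Let $\bx\in\G$. For large $m$, take the component of $h_m^{-1}(\{x_n\}\times I)$ containing $x_m$. By Observation~\ref{basic}(2), the inverse limit $\bC$ of these components contains a vertex $\by$ with $h(\by)=(x_n,2)$. Then $\pi(\by)\notin K'$. So $\pi(\bC)$ is a continuum that contains $\pi(\bx)$ and is not contained in $K'$. Its diameter tends to zero as $n\to\infty$.
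\end{proof}

\section{Solenoids and orbits}\label{sec-points}

Throughout this section $\{F_n,\alpha_n\}$ is a \fra\ sequence with limit $\G$.

\subsection{Dense orbits and the comeager orbit}

\begin{proof}[Proof of Theorem~\ref{points}(1)]
Let $C\ne|\G|$ be closed and let $U\neq\emptyset$ be open. Choose $n$ and $v,a\in F_n$ such that $\pi((\alpha_n^\infty)^{-1}(v))$ misses $C$ and $\pi((\alpha_n^\infty)^{-1}(a))\subseteq U$. Form $B$ from two copies of $F_n$ by identifying $v$ in the first copy with $a$ in the second. Let $g\colon B\to F_n$ collapse the second copy to $v$, and let $g'\colon B\to F_n$ collapse the first copy to $a$. Both are confluent. Take a confluent $h\colon\G\to B$ with $gh=\alpha^\infty_n$. It maps $\pi^{-1}(C)$ into the first copy, so $g'h$ equals $a$ on $\pi^{-1}(C)$. An automorphism $\tau$ with $\alpha^\infty_n\tau=g'h$ induces a homeomorphism that moves $C$ into $U$.
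\end{proof}

\begin{proof}[Proof of Theorem~\ref{points}(2)]
Every point of a nondegenerate continuum lies in arbitrarily small nondegenerate subcontinua, so a free point is tame. By Theorem~\ref{unknot}(1), any two free points lie in one orbit. Freeness is preserved by homeomorphisms, so it remains to show that it is a comeager property.

For $g\colon B\to F_n$ in $\mathcal G$ and $b\in B$, let $W(g,b)$ be the set of $\bx\in\G$ such that either $x_n\ne g(b)$, or $h(\bx)=b$ for some homomorphism $h\colon\G\to B$ with $gh=\alpha_n^\infty$. This set is open. To see that it is dense, let $m\ge n$ and let $v\in F_m$ lie over $g(b)$. Let $D$ be the component containing $(b,v)$ of the fiber product of $g$ and $\alpha^m_n$. There is a confluent $\G\to D$ with second coordinate $\alpha^\infty_m$. Any $\bx$ that it maps to $(b,v)$ belongs to $W(g,b)$ and has $x_m=v$.

Let $W$ be the set of vertices that have no neighbors and belong to all the countably many sets $W(g,b)$. By Theorem~\ref{known}, it is a dense $G_\delta$ subset of $\G$. By Lemma~\ref{converse}, applied to $\bK=\{\bx\}$, all points of $\pi(W)$ are free. The closed map $\pi$ is injective on $W=\pi^{-1}(\pi(W))$, so it maps $W$ homeomorphically onto $\pi(W)$. Thus $\pi(W)$ is dense and completely metrizable, hence comeager.
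\end{proof}

\subsection{Tree-like continua through a given point}

\begin{proof}[Proof of Theorem~\ref{points}(5)]
Write $Z=|\bZ|$ with $\bZ$ thin. After identifying the preimages of $z$, we may assume that $z$ has just one preimage $\bz$. Choose $\bx\in\G$ over $x$. Let $D$ be the cycle with four vertices, and list the homomorphisms $\bZ\to D$ as $t_1,t_2,\dots$. Since $D$ contains $I$, any two unrelated vertices of $\bZ$ have unrelated images under some $t_j$.

We construct $n_1<n_2<\cdots$ and compatible homomorphisms $u_j\colon\bZ\to F_{n_j}$ with $u_j(\bz)=x_{n_j}$. Let $n_1=1$ and let $u_1$ be constant. Given $u_j$, take $n_{j+1}$ and a confluent $g\colon F_{n_{j+1}}\to F_{n_j}\times D$ whose first coordinate is the bonding map. After a rotation of $D$ we have $g(x_{n_{j+1}})=(x_{n_j},t_j(\bz))$. Lemmas~\ref{treelike} and~\ref{general} give $u_{j+1}$ with $gu_{j+1}=(u_j,t_j)$ and $u_{j+1}(\bz)=x_{n_{j+1}}$.

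The limit homomorphism $\bZ\to\G$ takes $\bz$ to $\bx$, and takes unrelated vertices to unrelated vertices. It induces the required embedding.
\end{proof}

\subsection{Solenoids and the number of orbits}

Recall that a solenoid is indecomposable and carries a natural flow, in which every forward orbit is dense. Its proper subcontinua are points and compact segments of orbits.

\begin{proposition}\label{solenoids}
A subcontinuum of $|\G|$ that meets two distinct solenoids contains at least one of them.
\end{proposition}

\begin{proof}
Suppose that a continuum $J$ meets distinct solenoids $S_1,S_2$ and contains neither. If $S_1\cap S_2\ne\emptyset$, replace $J$ by $S_1\cap S_2$, which by hereditary unicoherence is a proper subcontinuum of both. In all cases we then have $S_1\cap S_2\subseteq J$, and each $J\cap S_i$ is an arc or a point.

Let $\Gamma$ be the union of two oriented circles $\Gamma_1,\Gamma_2$ of length one, meeting in a point $o$. A sufficiently late projection of $S_i$ onto a circle maps $J\cap S_i$ onto an arc or a point. Collapsing this image, we obtain a map $S_i\to\Gamma_i$ that sends $J\cap S_i$ to $o$, and under which every forward orbit runs around $\Gamma_i$ monotonically, in the positive direction, infinitely often. Combine these two maps with the constant map $o$ on $J$, and extend the result to $f\colon|\G|\to\Gamma$.

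Define $p\colon\Delta\to\Gamma$ as follows. There are four vertices $1,2,3,4$ over $o$, and the oriented edges are
\begin{align*}
\text{over }\Gamma_1&\colon\quad 1\to1,\ \ 2\to2,\ \ 1\to3,\ \ 3\to2,\ \ 1\to4,\ \ 4\to2;\\
\text{over }\Gamma_2&\colon\quad 3\to3,\ \ 4\to4,\ \ 3\to1,\ \ 1\to4,\ \ 3\to2,\ \ 2\to4.
\end{align*}
Each edge has length one and is wound once around its circle. Every vertex has an incoming and an outgoing edge over each circle, so $p$ is open. By liftability there is $h\colon|\G|\to\Delta$ with $d(ph,f)<\eps=1/10$. The connected set $h(J)$ lies within $\eps$ of a single vertex $j_0$. By symmetry we may assume that $j_0\in\{3,4\}$.

Let $\gamma\colon[0,\infty)\to S_1$ be a forward orbit with $\gamma(0)\in J$. Choose $0=t_0<s_0<t_1<s_1<\cdots$, tending to infinity, such that $f\gamma$ traverses the first half of $\Gamma_1$ on each $[t_k,s_k]$ and the second half on each $[s_k,t_{k+1}]$. Then $h\gamma(t_k)$ is within $\eps$ of a vertex $j_k$, and $h\gamma(s_k)$ is within $\eps$ of the midpoint of an edge over $\Gamma_1$. Each component of the preimage of the $\eps$-neighborhood of either half contains exactly one vertex. Hence that edge leads from $j_k$ to $j_{k+1}$.

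It follows that $j_k=2$ for all $k\ge1$. So, for $t\ge t_1$, the point $h\gamma(t)$ stays in the components containing $2$, which are at distance at least $1/2-\eps$ from $j_0$. This is impossible, because $\gamma(t)$ returns arbitrarily close to $\gamma(0)$ at arbitrarily large times.
\end{proof}

Taking the subcontinuum to be a point gives Theorem~\ref{points}(4). Together with \cite[Theorem 1.2]{CKR}, this shows that the number of solenoids through a point of $|\G|$ takes exactly the values $0$ and $1$.

\begin{proof}[Proof of Theorem~\ref{points}(3)]
For $x\in|\G|$, let $\mathcal T(x)$ be the family of tree-like subcontinua that contain $x$ and meet some solenoid. If $\mathcal T(x)$ has a least member, the homeomorphism type of that member depends only on the orbit of $x$. There are continuum many pairwise non-homeomorphic Knaster continua \cite{Deb}, and they are nondegenerate, indecomposable and tree-like. So it suffices to show that every continuum $Z$ with these three properties is homeomorphic to the least member of some $\mathcal T(x)$.

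Fix a solenoid $S\subseteq|\G|$. By Theorem~\ref{points}(5), we may assume that $Z\subseteq|\G|$ and that some $z$ lies in $Z\cap S$. By hereditary unicoherence, a tree-like subcontinuum meets a solenoid in an arc, in a point, or not at all. So $Z\cap S$ is a proper subcontinuum of $Z$. Choose $x\in Z$ outside the composant of $z$ in $Z$. Clearly $Z\in\mathcal T(x)$.

Let $T\in\mathcal T(x)$ meet a solenoid $S'$. The continuum $T\cup Z$ meets both $S$ and $S'$. It contains neither, since solenoids are indecomposable. Thus $S'=S$ by Proposition~\ref{solenoids}. The set $T\cap(Z\cup S)$ is connected, so the nonempty closed sets $T\cap Z$ and $T\cap S$ meet. Hence $(T\cap Z)\cup(Z\cap S)$ is a subcontinuum of $Z$ containing $x$ and $z$, and it must equal $Z$. As $Z$ is indecomposable and $Z\cap S\ne Z$, we get $T\cap Z=Z$. So $Z$ is the least member of $\mathcal T(x)$.
\end{proof}

\begin{remark}\label{independent}
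The conditions of Theorem~\ref{main} are independent. An arc fails only (3). The Menger curve fails only (2), as a retraction onto a circle has no approximate lift through the double cover. Finally, join two copies of $|\G|$ at a free point. The union satisfies (3). It also satisfies (2): lift on the first copy, use freeness to lift on the second with nearly the same value at the common point, and correct the second lift by a small homotopy. The union is decomposable, so it is not homeomorphic to $|\G|$, and it fails only (1).
\end{remark}

\begin{remark}
Question 10.9 of \cite{CKR} asks whether every finite connected graph $H$ is a confluent image of a finite connected vertex-transitive graph. It is. Take the Cayley graph of the symmetric group on the vertices of $H$, in which $\sigma\sim\tau\sigma$ whenever $\tau$ transposes two neighbors. For a fixed $a\in H$, the map $\sigma\mapsto\sigma(a)$ is strongly confluent.
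\end{remark}

\section{Open problems}

Theorem~\ref{points} counts the orbits but does not classify them. Theorem~\ref{unknot} gives a sufficient condition for two points to lie in one orbit, provided that both belong to tame subcontinua.

\begin{problem}
Determine which points of $|\G|$ lie in tame subcontinua, and find a complete invariant for the orbits.
\end{problem}

The compression property in Theorem~\ref{points}(1) is a usual ingredient in proofs that a homeomorphism group is simple.

\begin{question}
Is the homeomorphism group of $|\G|$ simple?
\end{question}

\end{document}
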